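\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newcommand{\npar}{\medskip\par\noindent\refstepcounter{thm}{\bf\thethm.}\ }
\def\CA{\mathcal{A}}\def\CB{\mathcal{B}}\def\CC{\mathcal{C}}
\def\CD{\mathcal{D}}\def\CF{\mathcal{F}}\def\CM{\mathcal{M}}
\def\CT{\mathcal{T}}\def\CZ{\mathcal{Z}}
\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}\def\un{\mathbf{1}}\def\bx{\mathbf{x}}
\def\eps{\varepsilon}\def\op{^{op}}
\def\Mod{\text{-}\mathsf{Mod}}\def\Fun{\mathsf{Fun}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Epi}{Epi}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}\DeclareMathOperator{\Inn}{Inn}
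\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}\DeclareMathOperator{\Def}{Def}
\title{\bf Linear relations, towers,\\ and the blocks of $p$-biset functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a commutative $\Z[1/p,\zeta_p]$-algebra. We refine Bouc's decomposition of the category of $p$-biset functors over $R$. The factor attached to an atoric $p$-group $L$ splits as a product indexed by certain sequences of linear maps, called towers over $L$. Each new factor consists of the representations of Knop's category of linear relations over $\F_p$, for an explicit parameter, with coefficients in a direct factor of a group algebra.

We then find the blocks of $p$-biset functors over every algebraically closed field. In characteristic 0 they are semisimple, apart from one zigzag block for each character of finite order of $\Z_p^\times$. This gives the dimension of $S_{P,W}(G)$ for any $p$-group $P$, any simple $\Out(P)$-module $W$ and any finite group $G$.

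Finally, there is a single block in characteristic $p$, and biset functors on all finite groups form a single block in every characteristic.
\end{abstract}

\section{Introduction}
Fix a prime $p$ and a commutative ring $R$, and let $\CF_{p,R}$ be the category of $p$-biset functors over $R$. When $p\in R^\times$, Bouc \cite{Bo16} proved that $\CF_{p,R}$ is a product of categories $\CF_L$ indexed by the \emph{atoric} $p$-groups $L$, those with no direct factor of order $p$. He also identified $\CF_L$ with a category of $L$-enriched biset functors. In this paper we determine the structure of $\CF_L$, and we continue the decomposition down to blocks.

To $L$ we attach sequences $\bx$ of linear maps over $\F_p$, called \emph{towers}, which start from the spaces $\Omega_1Z(L)$ and $L/\Phi(L)$. A tower determines an integer $a(\bx)\geq 0$ and a direct factor $\Lambda_\bx$ of the group algebra of its automorphism group. Let $\CT_t$ be Knop's category of linear relations over $\F_p$, with parameter $t$. If $R$ is a $\Z[1/p,\zeta_p]$-algebra, we show (Theorem~\ref{main}) that
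$$\CF_{p,R}\cong\prod_{L}\ \prod_{\bx}\ \Fun_R\big(\CT_{p^{1-a(\bx)}},\Lambda_\bx\Mod\big).$$

Let $k$ be an algebraically closed field. If its characteristic is not $p$, this leads to a parametrization of the blocks of $\CF_{p,k}$ by blocks of the algebras $\Lambda_\bx$ and explicit combinatorial data (Theorem~\ref{blocks}). In characteristic 0, the category $\CF_L$ is \emph{semisimple whenever $L$ is not cyclic}. The non-semisimple blocks of $\CF_{p,k}$ correspond to the characters of finite order of $\Z_p^\times$, and they all have the same quiver and relations (Theorem~\ref{zero}). We deduce a closed formula for $\dim S_{P,W}(G)$, where $S_{P,W}$ is any simple biset functor whose minimal group is a $p$-group, and $G$ is any finite group (Theorem~\ref{dimension}).

We also show that the hypotheses of Bouc's theorem cannot be dropped. If $R$ is connected and $p\notin R^\times$, then $\CF_{p,R}$ is indecomposable (Theorem~\ref{charp}). The category of biset functors on all finite groups, or on solvable groups, is indecomposable over any connected ring (Theorem~\ref{all}).

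The decomposition of \cite{Bo16} was revisited by Bouc and Romero \cite{BR}, and extended to fibered bisets by Co\c{s}kun and Muslumov \cite{CM}; the factors there are still indexed by atoric groups. Bouc, Stancu and Th\'evenaz \cite{BST} express $\dim S_{P,W}(G)$ through the rank of a bilinear form. Bouc \cite{Bo21} computed it for a $p$-group $P$ and the \emph{trivial} module $W$, and we use his reduction from arbitrary groups $G$ to $p$-groups. Barker \cite{Ba} proved the analogue of Theorem~\ref{all} for the inflation and deflation categories in characteristic 0. The category $\CT_t$, and its semisimplicity in characteristic 0 for $t\notin\{1,p,p^2,\ldots\}$, are due to Knop \cite{Kn}. Our treatment of its blocks is modelled on results of Comes and Ostrik \cite{CO} on Deligne's category $\mathrm{Rep}(S_t)$, and of Bowman, De Visscher and King \cite{BDK} on partition algebras.

Section 2 collects notation and known results. Section 3 translates $\CF_L$ into linear algebra. Section 4 proves two reductions, which are iterated in Section 5 to give the decomposition. The blocks of $\CT_t$ are found in Section 6, and those of $\CF_{p,k}$ in Section 7. Section 8, which depends only on Section 2, contains the two indecomposability theorems.

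\section{Review of biset functors and linear relations}
\npar\label{equivariant}
A \emph{module} over an $R$-linear category $\CA$ is an $R$-linear functor $\CA\to R\Mod$. A \emph{central idempotent} $\eps$ of $\CA$ is an idempotent endomorphism of the identity functor. Modules over $\eps\CA=\CA/(1-\eps)$ are the $\CA$-modules on which $\eps$ acts as the identity. We call $\CA\Mod$ \emph{indecomposable} if $0$ and $1$ are the only central idempotents of $\CA$.

If a group $\Gamma$ acts on $\CA$, an \emph{equivariant} module is a module $F$ with isomorphisms $\sigma:F(a)\to F(\sigma a)$, natural in $a$ and multiplicative in $\sigma\in\Gamma$. Suppose that $\Gamma$ permutes a finite set of orthogonal central idempotents with sum 1. Then the category of equivariant modules is the product, over representatives $\eps$ of the orbits, of the categories of $\eps\CA$-modules equivariant under the stabilizer of $\eps$.

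\npar
Let $R=k$ be an algebraically closed field, and suppose that the spaces $\CA(a,b)$ of morphisms from $a$ to $b$ are finite dimensional. Then $\CA\Mod$ is a product of indecomposable categories, its \emph{blocks}. They correspond to the connected components of the graph whose vertices are the projective covers of the simple modules, and whose edges are the non-zero morphisms. So two simple modules are in the same block if and only if, for a large enough finite set $S$ of objects, they are in the same block of the algebra $\bigoplus_{a,b\in S}\CA(a,b)$.

\npar
We refer to \cite{Bo10} for bisets. Let $R\CC$ be the biset category, and $R\CC_p$ its full subcategory of $p$-groups, so that $\CF_{p,R}=R\CC_p\Mod$. The module $RB(H,G)$ of morphisms from $G$ to $H$ has a basis of bisets $[M]=(H\times G)/M$, for $M\leq H\times G$ up to conjugation. Write $p_1(M),p_2(M)$ for the projections of $M$, and $k_1(M),k_2(M)$ for its intersections with $H$ and $G$. Then $[M]$ factors through $q(M)=p_2(M)/k_2(M)$, by a restriction followed by a deflation. If $*$ denotes the composition of relations, then
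\begin{equation}\label{mackey}
[M]\circ[M']=\sum_{g\in p_2(M)\backslash G/p_1(M')}[M*{}^{(g,1)}M'].
\end{equation}
A homomorphism $f$ is identified with its graph $\{(f(g),g)\}$. Over a field, the simple functors $S_{P,W}$ are indexed by a group $P$ and a simple $\Out(P)$-module $W$: one has $S_{P,W}(P)=W$, and $S_{P,W}$ vanishes on smaller groups.

\npar\label{atoric}
A \emph{space} is a finite dimensional $\F_p$-vector space. A normal subgroup of a $p$-group $P$ which meets $\Phi(P)$ trivially is an elementary abelian direct factor of $P$. A $p$-group $L$ is atoric if and only if it has no such non-trivial subgroup, if and only if $\Omega_1Z(L)\leq\Phi(L)$ (\cite{Bo16}, Lemmas 6.2 and 6.3).

Let $L$ be atoric and $E,E'$ be spaces. A subgroup of $(E'\times L)\times(E\times L)$ is \emph{admissible} if it projects onto each of the two factors $L$, and meets each of them trivially. A $*$-product with a non-admissible factor is not admissible. Let $R\CC_p^{\sharp L}$ be the category whose objects are the groups $E\times L$, and whose morphisms are those of $R\CC_p$ modulo the span of the $[M]$ with $M$ not admissible (\cite{Bo16}, 7.13 and 7.16).

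\begin{thm}[Bouc \cite{Bo16}, 7.5, 7.15, 9.1]\label{bouc}
Let $p\in R^\times$. Then $\CF_{p,R}$ is the product of full subcategories $\CF_L$, for $L$ atoric up to isomorphism, and restriction to the groups $E\times L$ is an equivalence $\CF_L\to R\CC_p^{\sharp L}\Mod$. If $F\in\CF_L$ vanishes on all the subquotients of $P$ of the form $E\times L$, then $F(P)=0$.
\end{thm}

\npar
Let $t\in R$. The objects of Knop's category $\CT_t$ \cite{Kn} are the spaces. The $R$-module $\CT_t(E,E')$ is free on the subspaces $N\leq E'\oplus E$, called \emph{relations}, and
$$N\circ N'=t^{\kappa(N,N')}\,N*N',\qquad \kappa(N,N')=\dim\big(k_2(N)\cap k_1(N')\big).$$
Exchanging $E$ and $E'$ gives an anti-automorphism $N\mapsto N\op$.

\section{$L$-enriched bisets and linear relations}
\begin{defn}
Let $Z,V$ be spaces. A subspace $M\leq E'\oplus E\oplus Z\oplus V$ is \emph{admissible} if it projects onto $V$ and $M\cap Z=0$. Set
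\begin{align*}
N(M)&=\{(e',e)\mid \exists z,\ (e',e,z,0)\in M\},\\
M*M'&=\{(e'',e,z+z',v)\mid\exists e',\ (e'',e',z,v)\in M,\ (e',e,z',v)\in M'\}.
\end{align*}
The category $\CA_t(Z,V)$ has the spaces as objects, and the admissible subspaces as a basis of morphisms. The composition $M\circ M'$ is $t^{\kappa(N(M),N(M'))}M*M'$ if $M*M'$ is admissible, and 0 otherwise.
\end{defn}

This is associative, because $N(M*M')=N(M)*N(M')$, and a product with a non-admissible factor is not admissible. Note that $\CA_t(0,0)=\CT_t$. The group $GL(Z)\times GL(V)$ acts on $\CA_t(Z,V)$, fixing the objects. For linear maps $b:V\to E$, $c:E\to Z$ and $d:V\to Z$, set
$$u(b,c,d)=\{(e+bv,\ e,\ ce+dv,\ v)\mid e\in E,\ v\in V\}.$$
These are automorphisms of $E$, with
$$u(b,c,d)\,u(b',c',d')=u(b+b',c+c',d+d'+cb').$$
The elements $u(0,0,d)$ commute with all morphisms.

\begin{prop}\label{linear}
Let $L$ be atoric, $Z=\Omega_1Z(L)$ and $V=L/\Phi(L)$. View $d\in\Hom(V,Z)$ as the automorphism $y\mapsto d(\bar y)y$ of $L$. Then $R\CC_p^{\sharp L}\Mod$ is equivalent to the category of $\Aut(L)$-equivariant $\CA_p(Z,V)$-modules on which $\Inn(L)$ acts trivially and each $d\in\Hom(V,Z)$ acts as $u(0,0,d)$. The value at $E\times L$ becomes the value at $E$.
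\end{prop}
\begin{proof}
Following Boltje and Danz \cite{BD}, let $\CD$ be the category with objects $E\times L$ and the admissible subgroups as a basis of morphisms, where the product of $M$ and $M'$ is $|k_2(M)\cap k_1(M')|\,M*M'$ if this is admissible, and 0 otherwise. If $M$ is admissible with source $P=E\times L$, then $p_2(M)E=P$, and $E$ is central. So (\ref{mackey}) reads $[M][M']=|P:p_2(M)p_1(M')|\,[M*M']$. Counting the fibre product $M\times_PM'$ gives
$$|M||M'|=|p_2(M)p_1(M')|\,|k_2(M)\cap k_1(M')|\,|M*M'|.$$
Hence $M\mapsto\frac{|M|}{|P|}[M]$ is a full functor $\CD\to R\CC_p^{\sharp L}$ (here, as in Theorem~\ref{bouc}, we assume $p\in R^\times$). Its kernel is spanned by differences of conjugate subgroups. So $R\CC_p^{\sharp L}$-modules are the $\CD$-modules on which $\Inn(L)$ acts trivially.

For $M\leq E'\oplus E\oplus Z\oplus V$, set $\widehat M=\{(e',zy,e,y)\mid (e',e,z,\bar y)\in M\}$. Since $Z\leq\Phi(L)$, this subgroup is admissible if and only if $M$ is, and $M\mapsto\widehat M$ respects $*$. Moreover
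$$k_2(\widehat M)\cap k_1(\widehat{M'})=\{(e,z)\mid(0,e,-z,0)\in M,\ (e,0,z,0)\in M'\}.$$
If $M*M'$ is admissible, this group projects bijectively onto $k_2(N(M))\cap k_1(N(M'))$: indeed $(0,e,z,0)\in M$ and $(e,0,z',0)\in M'$ force $z+z'\in(M*M')\cap Z=0$. Thus $\CA=\CA_p(Z,V)$ is a subcategory of $\CD$. Conjugation by $\Aut(L)$ induces the natural action on $\CA$, and $d$ is the image of $u(0,0,d)$. It remains to prove that
$$\CD=\bigoplus_{\sigma\in\Hom(V,Z)\backslash\Aut(L)}\CA\,\sigma.$$
The sum is direct, because $\widehat M*\sigma$ determines the automorphism of $L/Z$ induced by $\sigma$, and $\Hom(V,Z)$ is the kernel of $\Aut(L)\to\Aut(L/Z)$.

Let $H$ be an admissible subgroup. As $\Phi(H)\leq L\times L$, the kernels of both projections $H\to L$ meet $\Phi(H)$ trivially. By \ref{atoric}, the kernel $A$ of the second projection is elementary abelian, and $H=A\times L'$ with $L'\cong L$. The first projection maps $A$ into $Z$. On $L'$ it gives an endomorphism $\sigma$ of $L$ whose kernel meets $\Phi(L)$ trivially, so $\sigma$ is an automorphism. Now $H*\sigma^{-1}$ lies in the group $\{(e',zy,e,y)\}\cong E'\times E\times Z\times L$ and projects onto $L$. So it contains the Frattini subgroup $\Phi(L)$ of this group, and it is of the form $\widehat M$.
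\end{proof}

\section{Links}
In Sections 4 and 5, we assume that $p$ and $t$ are invertible in $R$, and we fix $\zeta\in R$ with $1+\zeta+\cdots+\zeta^{p-1}=0$. Then $1-\zeta^j$ is a unit for $0<j<p$. For an endomorphism $f$ of a space, set $\psi(f)=\zeta^{\tr f}$.

\begin{defn}
A \emph{link} on a pair of spaces $(K,C)$ is a diagram of linear maps $K\xrightarrow{i}X\xrightarrow{\pi}C$ with $\Ker\pi\leq\im i$. It is \emph{strict} if $i$ is injective and $\pi$ is surjective. Set $\lambda_X=\pi i$. The \emph{derived pair} of $X$ is $(K',C')=(\Ker\pi,\Coker i)$.
\end{defn}

\begin{lem}\label{links}
\begin{enumerate}
\item The map $X\mapsto(\lambda_X,\Ker i,\im\pi)$ is a bijection from the isomorphism classes of links on $(K,C)$ to the triples $(\lambda,A,B)$ with $\lambda:K\to C$, $A\leq\Ker\lambda$ and $\im\lambda\leq B\leq C$. In particular, strict links are classified by $\Hom(K,C)$.
\item Let $q:X\to C'$ be the projection. Then $h\mapsto1+hq$ identifies $\Hom(C',K')$ with the group of automorphisms of the link $X$ which are trivial on $K$ and $C$.
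\end{enumerate}
\end{lem}
\begin{proof}
The map $\pi$ induces an isomorphism $\Coker i\to B/\im\lambda$. Lifting a complement $B_0$ of $\im\lambda$ in $B$ gives $X\cong K/A\oplus B_0$, with the obvious maps. Conversely this is a link. For (2), the conditions $gi=i$ and $\pi g=\pi$ mean that $g=1+hq$, and $qh=0$ as $K'\leq\im i$.
\end{proof}

\begin{defn}
The objects of $\CB_t(K,C)$ are the triples $(E,\alpha,\beta)$, with $\alpha:K\to E$ and $\beta:E\to C$ linear. A relation $N\leq E'\oplus E$ is \emph{compatible} with $(E,\alpha,\beta)$ and $(E',\alpha',\beta')$ if
$$(\alpha',\alpha)(K)\leq N\quad\text{and}\quad\beta'e'=\beta e\ \text{ for all }(e',e)\in N.$$
The compatible relations form a basis of morphisms, and they are composed as in $\CT_t$.
\end{defn}

An element $\sigma$ of $GL(K)\times GL(C)$ acts on this category by $(E,\alpha,\beta)\mapsto(E,\alpha\sigma^{-1},\sigma\beta)$ and $N\mapsto N$. We shall reduce the categories $\CA$ to the categories $\CB$, and conversely. The first reduction uses the following module, which combines Knop's specialization functor \cite{Kn} with the Schr\"odinger representation of a Heisenberg group.

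\begin{lem}\label{rho}
Let $i:Z\to X$ be injective and $\pi:X\to V$ be surjective. Let $\rho(E)$ be the free $R$-module with basis $[f]$, for $f\in\Hom(X,E)$. Set
$$\rho(M)[f]=\sum_{(f',z)}\psi(zi)\,[f'],$$
summed over the $f':X\to E'$ and $z:X\to Z$ such that $(f',f,z,\pi)(X)\leq M$. Then $\rho$ is a module over $\CA_{|X|}(Z,V)$.
\end{lem}
\begin{proof}
The formula makes sense for any subspace $M$. It gives 0 if $M$ does not project onto $V$. It also gives 0 if $M\cap Z\neq0$, since $z\mapsto\psi(zi)$ is then a non-trivial character of $\Hom(X,M\cap Z)$. Let $H$ be the kernel of the surjection $M\times_{E'\oplus V}M'\to M*M'$. A linear map $X\to M*M'$ has $|X|^{\dim H}$ lifts, so $\rho(M)\rho(M')=|X|^{\dim H}\rho(M*M')$. If $M*M'$ is admissible, then $\dim H=\kappa(N(M),N(M'))$, as in the proof of Proposition~\ref{linear}.
\end{proof}

For a strict link $X$ on $(Z,V)$, set
$$\eps_X=\frac1{|\Hom(V,Z)|}\sum_{d:V\to Z}\psi(-\lambda_Xd)\,u(0,0,d).$$
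As $X$ runs through the isomorphism classes of strict links, these are orthogonal central idempotents of $\CA_t(Z,V)$, with sum 1. We identify the derived pair $(K,C)$ of $X$ with $(\Ker\lambda_X,\Coker\lambda_X)$, by means of $i$ and $\pi$. For $\beta:E\to V$, let $\bar\beta:E\to C$ be the induced map.

\begin{prop}\label{first}
Let $X$ be a strict link on $(Z,V)$, with derived pair $(K,C)$.
\begin{enumerate}
\item There is an equivalence $Y\mapsto F$ from $\CB_{t/|X|}(K,C)\Mod$ to $\eps_X\CA_t(Z,V)\Mod$, given by
$$F(E)=\bigoplus_{\alpha:K\to E,\ \beta:E\to V}Y(E,\alpha,\bar\beta)\otimes\rho_{\alpha,\beta},$$
where the $R$-modules $\rho_{\alpha,\beta}$ are free of rank one.
\item It is natural for isomorphisms of diagrams $Z\to X\to V$. The automorphism $h\in\Hom(C,K)$ of $X$ acts on $\rho_{\alpha,\beta}$ by $\psi(-\bar\beta\alpha h)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\lambda=\lambda_X$ and $\CA=\CA_t(Z,V)$.

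\smallskip\noindent\underline{First step: the modules $\rho_{\alpha,\beta}$.}
Let $U_E$ be the group of the $u(b,c,d)$ with $c(E)\leq K$. Since $\lambda c=0$, the map
$$u(b,c,d)\mapsto\psi(\beta b)\psi(c\alpha)\psi(\lambda d)$$
is a character of $U_E$. Let $\eps_{\alpha,\beta}\in RU_E$ be the corresponding idempotent. These idempotents are orthogonal, and their sum is $\eps_X$. Set $\rho_{\alpha,\beta}=\eps_{\alpha,\beta}\rho(E)$. We have
$$u(b,c,d)[f]=\psi(cfi)\psi(\lambda d)\,[f+b\pi].$$
The group $\Hom(V,E)$ acts simply transitively on the maps $f$ with $f|_K=\alpha$. If $f_0$ is one of them, it follows that $\rho_{\alpha,\beta}$ is free on
$$w=\sum_{b:V\to E}\psi(-\beta b)\,[f_0+b\pi].$$

\smallskip\noindent\underline{Second step: morphisms.}
Fix $(E,\alpha,\beta)$ and $(E',\alpha',\beta')$, with idempotents $\eps$ and $\eps'$. Composing with elements $u(b,c,d)$ does not change $N(M)$. So $\eps'\CA(E,E')\eps=\bigoplus_NH_N$, where $H_N$ is spanned by the $\eps'M\eps$ with $N(M)=N$. We claim that $H_N=0$ unless $N$ is compatible with $(E,\alpha,\bar\beta)$ and $(E',\alpha',\bar\beta')$, and that in this case $\rho$ maps $H_N$ isomorphically onto $\Hom_R(\rho_{\alpha,\beta},\rho_{\alpha',\beta'})$.

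Let $N(M)=N$, and choose a section $v\mapsto(b'v,bv,dv,v)$ of $M\to V$. Then $u(-b',0,-d)\,M\,u(b,0,0)$ is equal to
$$M_\gamma=\{(e',e,\gamma(e',e),v)\mid(e',e)\in N,\ v\in V\}$$
for some linear map $\gamma:N\to Z$. So the elements $m_\gamma=\eps'M_\gamma\eps$ span $H_N$. For $(b',b):V\to N$ and $(c',c):E'\oplus E\to K$, we have
\begin{align*}
u(b',0,0)\,M_\gamma\,u(-b,0,0)&=u\big(0,0,-\gamma\circ(b',b)\big)\,M_\gamma,\\
u(0,c',0)\,M_\gamma\,u(0,c,0)&=M_{\gamma+(c',c)|_N}.
\end{align*}
Suppose that $m_\gamma\neq0$. The first equality gives $\tr(\beta'b'-\beta b+\lambda\gamma\circ(b',b))=0$ for all $(b',b)$, that is
\begin{equation}\label{gamma}
\lambda\gamma(e',e)=\beta e-\beta'e'\quad\text{for all }(e',e)\in N.
\end{equation}
The second gives $\tr(c'\alpha'+c\alpha)=0$ whenever $(c',c)$ vanishes on $N$, that is $(\alpha',\alpha)(K)\leq N$. Hence $N$ is compatible.

Conversely, let $N$ be compatible. The solutions $\gamma$ of (\ref{gamma}) form one coset of $\Hom(N,K)$. By the second equality, $H_N$ is generated by $m_\gamma$ for any one solution. Extend $(\alpha',\alpha)$ to a map $(f_0',f_0):X\to N$. Define a linear form $\theta$ on $\rho(E')$ by $\theta[f'_0+b'\pi]=\psi(\beta'b')$, and $\theta[f']=0$ if $f'|_K\neq\alpha'$. Then $\theta\eps'=\theta$, so
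\begin{align*}
\theta(m_\gamma w)&=\sum_{(b',b):V\to N}\psi(\beta'b'-\beta b)\,\psi\big(\gamma\circ(f_0',f_0)i+\gamma\circ(b',b)\lambda\big)\\
&=|\Hom(V,N)|\ \psi\big(\gamma\circ(f'_0,f_0)i\big),
\end{align*}
by (\ref{gamma}). This is a unit, which proves the claim.

\smallskip\noindent\underline{Third step: conclusion.}
Modules over $\eps_X\CA$ are the same as modules over the category $\mathcal K$ with objects $(E,\alpha,\beta)$ and morphisms $\eps'\CA(E,E')\eps$. By Lemma~\ref{rho}, the map $M\mapsto N(M)\otimes\rho(M)$ is multiplicative when the relations are composed in $\CT_{t/|X|}$. By the claim, it induces isomorphisms
$$\eps'\CA(E,E')\eps\cong\Hom_{\CB_{t/|X|}(K,C)}\big((E,\alpha,\bar\beta),(E',\alpha',\bar\beta')\big)\otimes\Hom_R(\rho_{\alpha,\beta},\rho_{\alpha',\beta'}).$$
These define the action of $\CA$ on $F$. Once generators of the $\rho_{\alpha,\beta}$ are chosen, they give a fully faithful functor $\mathcal K\to\CB_{t/|X|}(K,C)$, which is surjective on objects. This proves (1).

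The construction of $F$ involves no choice, and an isomorphism $g$ of diagrams acts by $[f]\mapsto[fg^{-1}]$. For $g=1+hq$ and $f|_K=\alpha$, we get $fg^{-1}=f+b\pi$, where $b$ is the composite of $V\to C$ and $-\alpha h$. So $g$ acts on $\rho_{\alpha,\beta}$ by $\psi(\beta b)=\psi(-\bar\beta\alpha h)$.
\end{proof}

For a link $X$ on $(K,C)$ and a space $E$, we view $E\oplus X$ as an object of $\CB_t(K,C)$, with the structure maps given by $i$ and $\pi$.

\begin{prop}\label{second}
There are orthogonal central idempotents $\eta_X$ of $\CB_t(K,C)$, with sum 1, indexed by the isomorphism classes of links $X$ on $(K,C)$, with the following properties. Let $(K',C')$ be the derived pair of $X$.
\begin{enumerate}
\item $\eta_X$ is zero on $(E,\alpha,\beta)$ unless $\beta\alpha=\lambda_X$.
\item Setting $F(E)=Y(E\oplus X)$ gives an equivalence $Y\mapsto F$ from $\eta_X\CB_t(K,C)\Mod$ to $\CA_t(K',C')\Mod$. For $m\geq0$, the module $F$ vanishes in dimensions $<m$ if and only if $Y$ vanishes in dimensions $<m+\dim X$.
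\item All this is natural for isomorphisms of diagrams $K\to X\to C$. The automorphism $h\in\Hom(C',K')$ of $X$ acts on $F$ as $u(0,0,h)$.
\end{enumerate}
\end{prop}
\begin{proof}
There is no compatible relation between two objects with different composites $\beta\alpha$. So we may fix $\lambda$, and work with the objects such that $\beta\alpha=\lambda$. For $A\leq\Ker\lambda$ and $\im\lambda\leq B\leq C$, define endomorphisms of $(E,\alpha,\beta)$ by
$$r_A=t^{-\dim\alpha A}\,\{(e+\alpha a,e)\mid e\in E,\ a\in A\},\qquad j_B=\{(e,e)\mid\beta e\in B\}.$$
Let $N$ be compatible. Then $N+(\alpha'A\oplus0)=N+(0\oplus\alpha A)$. Calling this relation $N^A$, we find
$$r_AN=t^{\dim N-\dim N^A}N^A=Nr_A,\qquad j_BN=\{(e',e)\in N\mid\beta e\in B\}=Nj_B.$$
So $r_A$ and $j_B$ are central. They satisfy $r_Ar_{A'}=r_{A+A'}$, $j_Bj_{B'}=j_{B\cap B'}$ and $r_0=j_C=1$. If $X$ has invariants $(\lambda,A,B)$, set
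$$\eta_X=r_A\,j_B\prod_{A'>A}(1-r_{A'})\prod_{B'<B}(1-j_{B'}).$$
These are orthogonal central idempotents with sum 1, and (1) holds. The category $\eta_X\CB_t(K,C)$ is obtained by imposing $r_A=j_B=1$, and $r_{A'}=j_{B'}=0$ for $A'>A$ and $B'<B$.

We first describe its objects. The relation $N=\{(\bar e,e)\mid e\in\beta^{-1}B\}$ from $E$ to $\beta^{-1}B/\alpha A$ satisfies $NN\op=t^{\dim\alpha A}$ and $N\op N=t^{\dim\alpha A}r_Aj_B$. So it becomes an isomorphism, and we may assume that $\Ker\alpha\geq A$ and $\im\beta\leq B$. The identity of $E$ is equal to $r_{\Ker\alpha}$ and to $j_{\im\beta}$, so $E$ becomes zero unless $\Ker\alpha=A$ and $\im\beta=B$. In that case, choose a complement $E_0$ of $\Ker\beta\cap\im\alpha$ in $\Ker\beta$, and a complement of $E_0$ in $E$ containing $\im\alpha$. The latter is a link, isomorphic to $X$ by Lemma~\ref{links}. Thus each object becomes zero, or isomorphic to an object $E_0\oplus X$ of no greater dimension.

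A relation from $E\oplus X$ to $E'\oplus X$ is compatible if and only if it contains the diagonal of $\im i$ and lies in $\{((e',x'),(e,x))\mid x'-x\in K'\}$. The quotient of these two spaces is $E'\oplus E\oplus K'\oplus C'$, by the map $(e',e,x'-x,qx)$. So the compatible relations $N$ correspond to the subspaces $M$ of this quotient, and the correspondence respects $*$.

The spaces $A'>A$ correspond to the non-zero subspaces of $K'$, and the spaces $B'<B$ to the proper subspaces of $C'$. By the formulas for $r_{A'}N$ and $j_{B'}N$, the ideal generated by the $r_{A'}$ and $j_{B'}$ is therefore spanned by the non-admissible $M$. Moreover $r_A=j_B=1$ already holds on these objects. Finally
$$k_2(N)\cap k_1(N')=\{(e,z)\mid(0,e,-z,0)\in M,\ (e,0,z,0)\in M'\},$$
which has dimension $\kappa(N(M),N(M'))$ when $M*M'$ is admissible. Hence $E\mapsto E\oplus X$ is an equivalence from $\CA_t(K',C')$ to $\eta_X\CB_t(K,C)$, and (2) follows. This functor involves no choice, and it sends $u(0,0,h)$ to $1\oplus(1+hq)$. This gives (3).
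\end{proof}

\section{Splitting the category of $p$-biset functors}
We now apply the two reductions alternately. The procedure resembles the classical recursive description of the representations of finite affine groups (see \cite{Ze}).

\begin{defn}
Let $L$ be atoric, and $(K_0,C_0)=(\Omega_1Z(L),L/\Phi(L))$. A \emph{tower} over $L$ is a sequence $\bx=(X_0,X_1,\ldots)$, where $X_j$ is a link on $(K_j,C_j)$ with derived pair $(K_{j+1},C_{j+1})$, such that $X_j$ is strict for even $j$, and $X_j=0$ for large $j$. An \emph{isomorphism} of towers consists of an automorphism of $L$ and of isomorphisms of the spaces $X_j$, each compatible with the maps induced on $K_j$ and $C_j$ by the previous one.
\end{defn}

\begin{nota}
For a tower $\bx$, set
$$a(\bx)=\sum_{j\text{ even}}\dim X_j,\qquad d(\bx)=\sum_{j\text{ odd}}\dim X_j.$$
The finite group $\Aut(\bx)$ contains $\Inn(L)$ and $\Hom(C_0,K_0)$, which act on $L$ only. For $j\geq1$ it contains $\Hom(C_j,K_j)$, which acts on $X_{j-1}$ only. Let $\Lambda_\bx$ be the quotient of $R\Aut(\bx)$ by the relations
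$$g=1\quad(g\in\Inn(L)),\qquad h=\psi(\lambda_{X_j}h)\quad(j\geq0,\ h\in\Hom(C_j,K_j)).$$
These relations prescribe invariant characters of normal $p$-subgroups, so $\Lambda_\bx$ is a direct factor of $R\Aut(\bx)$. It may be zero.
\end{nota}

\begin{thm}\label{main}
Let $R$ be a commutative $\Z[1/p,\zeta_p]$-algebra, and $L$ be an atoric $p$-group.
\begin{enumerate}
\item There is an $R$-linear equivalence
$$\CF_L\cong\prod_\bx\Fun_R\big(\CT_{p^{1-a(\bx)}},\Lambda_\bx\Mod\big),$$
where $\bx$ runs through the towers over $L$, up to isomorphism.
\item Let $F\in\CF_L$ correspond to an object $Y$ of the factor indexed by $\bx$, and let $m\geq0$. Then $F$ vanishes on the groups of order $<p^{m+d(\bx)}|L|$ if and only if $Y$ vanishes in dimensions $<m$.
\end{enumerate}
\end{thm}
\begin{proof}
Consider a finite sequence $\mathbf y=(X_0,\ldots,X_{n-1})$ of successive links, strict in even positions. Let $\Gamma_n$ be its automorphism group, defined as for towers, and set $t_n=p/\prod_{j<n,\ j\text{ even}}|X_j|$. Consider $\Gamma_n$-equivariant modules over $\CA_{t_n}(K_n,C_n)$ if $n$ is even, and over $\CB_{t_n}(K_n,C_n)$ if $n$ is odd. Let $\CM(\mathbf y)$ be the category of those which satisfy:
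\begin{itemize}
\item[(a)] $\Inn(L)$ acts trivially, and $h\in\Hom(C_j,K_j)$ acts by $\psi(\lambda_{X_j}h)$ for $j<n$;
\item[(b)] $h\in\Hom(C_n,K_n)$ acts as $u(0,0,h)$ if $n$ is even, and by $\psi(\beta\alpha h)$ on the value at $(E,\alpha,\beta)$ if $n$ is odd.
\end{itemize}
Then $\CF_L\cong\CM(\emptyset)$, by Theorem~\ref{bouc} and Proposition~\ref{linear}. We claim that
\begin{equation}\label{step}
\CM(\mathbf y)\cong\prod_{X_n}\CM(\mathbf y,X_n),
\end{equation}
where $X_n$ runs through representatives of the $\Gamma_n$-orbits of isomorphism classes of links on $(K_n,C_n)$, strict if $n$ is even.

Indeed $\Gamma_n$ permutes the idempotents $\eps_{X_n}$, or $\eta_{X_n}$. By \ref{equivariant}, we may consider one of them, and replace $\Gamma_n$ by its stabilizer. On this summand, condition (b) says that $h$ acts by $\psi(\lambda_{X_n}h)$. By Lemma~\ref{links}, the stabilizer is $\Gamma_{n+1}/H$, where $H=\Hom(C_{n+1},K_{n+1})$. So we are dealing with $\Gamma_{n+1}$-equivariant modules which satisfy (a) for $n+1$, and on which $H$ acts trivially.

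Apply Proposition~\ref{first} if $n$ is even, and Proposition~\ref{second} if $n$ is odd. The equivalence is natural in the diagram $K_n\to X_n\to C_n$, on which $\Gamma_{n+1}$ acts, so it induces an equivalence of equivariant modules. The subgroups in (a) act trivially on this diagram, so (a) is preserved. By the last assertion of each proposition, the triviality of the action of $H$ becomes condition (b) for $n+1$. This proves (\ref{step}). The first dimension in which a module is non-zero is unchanged by an even step, and lowered by $\dim X_n$ by an odd step.

If $K_n=C_n=0$, all further links are zero, so $\mathbf y$ extends to a unique tower $\bx$. Both $\CA_{t_n}(0,0)$ and $\CB_{t_n}(0,0)$ are equal to $\CT_{t_n}$, with trivial action of $\Gamma_n=\Aut(\bx)$. So $\CM(\mathbf y)$ is the factor indexed by $\bx$ in (1).

If $(K_{2n},C_{2n})\neq(0,0)$, then none of $X_1,X_3,\ldots,X_{2n-1}$ is zero, so the corresponding objects of $\CM(\emptyset)$ vanish in dimensions $<n$. Hence after $2n$ steps, $\CM(\emptyset)$ is the product of finitely many factors attached to towers, which are unchanged afterwards, and of a category of modules vanishing in dimensions $<n$. It follows that each module is the direct sum of its components indexed by towers, that this sum is finite at each object, and that the components can be chosen arbitrarily. This proves (1). Assertion (2) follows from the count of dimensions above and the last part of Theorem~\ref{bouc}.
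\end{proof}

\begin{lem}\label{small}
The towers with $a(\bx)\leq1$ are the following, up to isomorphism.
\begin{enumerate}
\item The zero tower over $L=\un$. Here $a(\bx)=0$ and $\Lambda_\bx=R$.
\item For $L$ cyclic of order $p^c\geq p^2$, one tower $(X_0,0,\ldots)$ for each isomorphism $\lambda:K_0\to C_0$. Here $a(\bx)=1$, and $\Lambda_\bx$ is the factor of $R\Aut(L)$ on which the subgroup $\Hom(C_0,K_0)=1+p^{c-1}\Z/p^c\Z$ acts by the non-trivial character $h\mapsto\psi(\lambda h)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $a(\bx)\geq\dim X_0=\dim C_0+\dim\Ker\lambda_{X_0}$. If this is at most 1, then $L$ is cyclic and $\lambda_{X_0}$ is bijective, so $K_1=C_1=0$. An automorphism of a cyclic group acts by the same scalar on $K_0$ and $C_0$. So it fixes $\lambda_{X_0}$, and $\Aut(\bx)=\Aut(L)$.
\end{proof}

\section{The blocks of $\CT_t$}
In this section $k$ is an algebraically closed field of characteristic $\ell\neq p$, possibly $\ell=0$, and $t=p^n$ with $n\in\Z$. Set $E_m=\F_p^m$ and $G_m=GL_m(\F_p)$.

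\npar\label{GL}
We recall some facts on the ordinary irreducible representations of $G_m$ (\cite{Gr}, \cite{Ze}). They are labelled by pairs $W=(\tau,\mu)$, where $\mu$ is a partition, $\tau$ assigns a partition to each monic irreducible polynomial $f\neq T,T-1$ over $\F_p$, and $|\mu|+\sum_f|\tau(f)|\deg f=m$. We call $m$ the \emph{size} of $W$. The trivial representation is $(\emptyset,(m))$, and the Steinberg representation $\mathrm{St}_m$ is $(\emptyset,(1^m))$. Let $s_W$ be a semisimple element with characteristic polynomial $(T-1)^{|\mu|}\prod_ff^{|\tau(f)|}$.

Write $\mu\prec\nu$ if $\nu_1\geq\mu_1\geq\nu_2\geq\mu_2\geq\cdots$. Let $\Epi$ denote sets of surjective homomorphisms. Pieri's rule for Harish-Chandra induction, and its adjoint form, read
\begin{equation}\label{pieri}
\begin{aligned}
k\Epi(E_j,E_m)\otimes_{G_m}(\tau,\mu)&\cong\textstyle\bigoplus_{\nu\succ\mu}(\tau,\nu),\\
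k\Epi(E_m,E_j)\otimes_{G_m}(\tau,\mu)&\cong\textstyle\bigoplus_{\nu\prec\mu}(\tau,\nu),
\end{aligned}
\end{equation}
where $\ell=0$ and only the terms of size $j$ are kept.

For $\ell>0$, let $e$ and $e_f$ be the orders of $p$ and $p^{\deg f}$ modulo $\ell$. By Fong and Srinivasan \cite{FS} (see \cite{Br} for all $\ell$), two representations $W=(\tau,\mu)$ and $W'=(\tau',\mu')$ of $G_m$ are in the same $\ell$-block if and only if $\mu$ and $\mu'$ have the same $e$-core, and
\begin{itemize}
\item[$(\dagger)$] the $\ell'$-parts of $s_W$ and $s_{W'}$ have the same eigenvalues other than 1, with multiplicities, and $\tau(f)$ and $\tau'(f)$ have the same $e_f$-core for all $f$.
\end{itemize}

\begin{nota}\label{sim}
Set $J(\mu)=\{\mu_j-j\mid j\geq1\}$. For $W=(\tau,\mu)$ of size $m$, let $J_n(W)$ be the multiset $J(\mu)\cup\{n-m\}$. Two such multisets are \emph{congruent modulo $e$} if, after restricting $j$ to the same large initial interval, they have the same multiset of residues modulo $e$. For $W$ and $W'$ of arbitrary sizes, write
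\begin{itemize}
\item $W\sim_{n,0}W'$ if $\tau=\tau'$ and $J_n(W)=J_n(W')$;
\item $W\sim_{n,\ell}W'$, for $\ell>0$, if $(\dagger)$ holds and $J_n(W)$, $J_n(W')$ are congruent modulo $e$.
\end{itemize}
For $r\geq2m$, set $W[r]=(\tau,(r-m,\mu_1,\mu_2,\ldots))$. For $\chi=(\tau,\lambda)$ and $i\geq0$, set $\chi^{(i)}=(\tau,\lambda^{(i)})$, where
$$\lambda^{(i)}=(\lambda_1+1,\ldots,\lambda_i+1,\lambda_{i+2},\lambda_{i+3},\ldots).$$
\end{nota}

If $\chi$ has size $r$, then $J(\lambda^{(i)})$ is obtained from $\{\lambda_j-j+1\mid j\geq1\}$ by removing $y=\lambda_{i+1}-i$, and $\chi^{(i)}$ has size $r-y$. Also $W[r]^{(0)}=W$. Two partitions have the same $e$-core exactly when their sets $J$ are congruent modulo $e$. So for $\ell>0$ and large $r\equiv n\pmod e$, we have $W\sim_{n,\ell}W'$ if and only if $W[r]$ and $W'[r]$ are in the same $\ell$-block of $G_r$.

\npar
The relations $N$ with $\dim q(N)<m$ span an ideal $I_m$ of $\CT_t$, and $(\CT_t/I_m)(E_m,E_m)=kG_m$. For a $kG_m$-module $W$, set $\Delta(W)=(\CT_t/I_m)(E_m,-)\otimes_{G_m}W$. Then
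$$\Delta(W)(E)=\bigoplus_{A\leq E}k\Epi(A,E_m)\otimes_{G_m}W.$$
This construction is exact in $W$, and it makes sense over any ring. If $W$ is simple, then $\Delta(W)$ is generated by its simple value at $E_m$, so it has a unique simple quotient $D(W)$. Looking at the first non-zero value shows that each simple $\CT_t$-module is isomorphic to exactly one $D(W)$.

\npar\label{full}
Let $r\geq0$, and let $\rho_r$ be the $\CT_{p^r}$-module of Lemma~\ref{rho}, for $Z=V=0$ and $X=E_r$. It is defined over any ring, and it has a commuting action of $G_r$. The $(f',f)$-entry of $\rho_r(N)$ is 1 if $\im(f',f)\leq N$, and 0 otherwise. The $G_r$-orbits of pairs $(f',f)$ are classified by their images. By M\"obius inversion, the map
$$\CT_{p^r}(E,E')\to\Hom_{G_r}\big(\rho_r(E),\rho_r(E')\big)$$
is therefore surjective, and it is bijective if $\dim E+\dim E'\leq r$ (compare \cite{Kn}).

\begin{lem}\label{necessary}
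Let $\ell>0$. Let $W,W'$ be ordinary irreducible representations, and $\overline W$ be a reduction of $W$ modulo $\ell$.
\begin{enumerate}
\item $\Delta(\overline W)$ lies in a single block $\mathbf b(W)$ of $\CT_t\Mod$.
\item If $r\equiv n\pmod e$, and $D(W)$, $D(W')$ are in the same block of $\CT_{p^r}\Mod$ in characteristic 0, then $\mathbf b(W)=\mathbf b(W')$.
\item If $\mathbf b(W)=\mathbf b(W')$, then $W\sim_{n,\ell}W'$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $s$ large. Let $\mathcal O$ be a complete discrete valuation ring of characteristic 0, with residue field $k$ and enough roots of unity. Consider the $\mathcal O$-algebra $A=\bigoplus_{i,j\leq s}\CT_{p^r}(E_i,E_j)$. Its reduction $k\otimes A$ does not depend on $r\equiv n\pmod e$, and the central idempotents of $k\otimes A$ lift to central idempotents of $A$. A central idempotent of $A$ acts on $\Delta(W)$ by a scalar 0 or 1, since it does so on the generating value $W$. It acts by the same scalar on $D(W)$ and on $\Delta(\overline W)$. This proves (1) and (2).

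For (3), take $r\geq2s$. By \ref{full}, the algebra $A$ is the endomorphism algebra of the $\mathcal OG_r$-module $\bigoplus_{i\leq s}\rho_r(E_i)$. So each block idempotent of $\mathcal OG_r$ gives a central idempotent of $A$. In characteristic 0, for $\chi$ irreducible of size $r$, the module $\rho_r\otimes_{G_r}\chi$ is simple, by \ref{full}. Since $\Hom(E_r,E)$ is the disjoint union of the $\Epi(E_r,E')$, for $E'\leq E$, its first non-zero value is $\chi^{(0)}$, by (\ref{pieri}). Thus, for any $r\geq0$,
\begin{equation}\label{top}
\rho_r\otimes_{G_r}\chi\cong D(\chi^{(0)}).
\end{equation}
So our idempotent acts on $D(W)$ as it does on $W[r]$. If $\mathbf b(W)=\mathbf b(W')$, it follows that $W[r]$ and $W'[r]$ are in the same $\ell$-block.
\end{proof}

\begin{nota}
Let $\CZ$ be the $k$-linear category with objects $0,1,2,\ldots$, generated by arrows $a_i:i\to i+1$ and $b_i:i+1\to i$, with relations
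$$a_{i+1}a_i=0,\quad b_ib_{i+1}=0,\quad b_0a_0=0,\quad b_{i+1}a_{i+1}=a_ib_i.$$
\end{nota}

\begin{thm}\label{Tzero}
Let $\ell=0$.
\begin{enumerate}
\item If $n\geq0$ and $\chi$ is an irreducible representation of $G_n$, then the $D(\chi^{(i)})$, for $i\geq0$, are the simple modules of one block of $\CT_t\Mod$. There are non-split exact sequences
$$0\to D(\chi^{(i+1)})\to\Delta(\chi^{(i)})\to D(\chi^{(i)})\to0.$$
The projective cover $P_i$ of $D(\chi^{(i)})$ is $\Delta(\chi^{(0)})$ if $i=0$. For $i\geq1$, it has a submodule $\Delta(\chi^{(i-1)})$ with quotient $\Delta(\chi^{(i)})$.
\item Every other block is equivalent to $k\Mod$. In particular the blocks correspond to the classes of $\sim_{n,0}$.
\item If $n\in\{0,1\}$, the blocks in (1) are equivalent to $\CZ\Mod$.
\end{enumerate}
\end{thm}
\begin{proof}
\underline{First step: separation of blocks.}
The distribution of the $D(W)$ into blocks does not depend on the splitting field of characteristic 0. If $D(W)$ and $D(W')$ are in the same block, then $W\sim_{n,\ell'}W'$ for all primes $\ell'\neq p$, by Lemma~\ref{necessary}. The integers $e$ and $e_f$ tend to infinity with $\ell'$, and $s_W$, $s_{W'}$ have order prime to $\ell'$ for large $\ell'$. Hence $W\sim_{n,0}W'$.

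Let $W=(\tau,\mu)$ have size $m$. If $J_n(W)$ has a repeated element, this element is $n-m$, and $W$ is alone in its class. Otherwise $J_n(W)=\{\lambda_j-j+1\mid j\geq1\}$ for a unique partition $\lambda$. Comparing sums gives $|\lambda|=n-m+|\mu|$. So $\chi=(\tau,\lambda)$ has size $n$, and the class of $W$ is $\{\chi^{(i)}\mid i\geq0\}$.

\smallskip\noindent\underline{Second step: composition factors.}
For $A\leq E$, the relations $1_A=\{(a,a)\mid a\in A\}$ are commuting idempotents. Set $1^*_E=\prod_{A<E}(1-1_A)$. For a module $F$ with finite dimensional values, let $\ch F$ be the formal sum, over $j$, of the classes of the $G_j$-modules $1_{E_j}^*F(E_j)$. It is additive on exact sequences, and $W$ occurs in $\ch D(W)$. Since $1_E^*F(E)\cong F(E)/\sum_{A<E}1_AF(E)$, formulas (\ref{pieri}) and (\ref{top}) give
$$\ch\Delta(\tau,\mu)=\sum_{\nu\succ\mu}(\tau,\nu),\qquad\ch D(\chi^{(0)})=\sum_{\nu\prec\lambda}(\tau,\nu).$$
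In particular $\Delta(W)=D(W)$ if $W$ is alone in its class.

Set $\lambda_0=\infty$, and let $\Omega_i$ be the set of the $(\tau,\nu)$ such that
$$\lambda_j+1\leq\nu_j\leq\lambda_{j-1}+1\ \text{ for }j\leq i,\qquad\lambda_{j+1}\leq\nu_j\leq\lambda_j\ \text{ for }j>i.$$
These sets are disjoint, and $\chi^{(i)}\in\Omega_i$. Identifying a set with its sum, we have $\ch D(\chi^{(0)})=\Omega_0$ and $\ch\Delta(\chi^{(i)})=\Omega_i+\Omega_{i+1}$. Suppose that $\ch D(\chi^{(i)})=\Omega_i$. Then the radical of $\Delta(\chi^{(i)})$ has character $\Omega_{i+1}$. Its composition factors are among the $D(\chi^{(j)})$, by the first step, so it is isomorphic to $D(\chi^{(i+1)})$. By induction we obtain the exact sequences in (1). They do not split, as $\Delta(\chi^{(i)})$ has a unique simple quotient.

\smallskip\noindent\underline{Third step: projective modules.}
Set $\Pi_m=\CT_t(E_m,-)1^*_{E_m}$ and $\Pi(W)=\Pi_m\otimes_{G_m}W$. The module $\Pi(W)$ is projective, and $\dim\Hom(\Pi(W),F)$ is the multiplicity of $W$ in $\ch F$. The ideals $I_j$ give an increasing filtration of $\Pi(W)$, with quotients $\Delta(k\Epi(E_m,E_j)\otimes_{G_m}W)$. By (\ref{pieri}), it consists of the $\Delta(\tau,\nu)$ with $\nu\prec\mu$, each taken once.

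Take the component of $\Pi(W)$ in the block of $D(W)$. If $W$ is alone in its class, it is $\Delta(W)=D(W)$, which is therefore projective. This proves (2). If $W=\chi^{(i)}$, it is $P_i$, because $\chi^{(i)}\in\Omega_j$ only for $j=i$. As $\lambda^{(j)}\prec\lambda^{(i)}$ exactly when $j\in\{i-1,i\}$, this completes the proof of (1).

\smallskip\noindent\underline{Fourth step: the relations.}
We show that $\Pi_m$ is injective for $m>n$, by a variant of the determinant computation in \cite{Kn}. The space $\Pi_m(E)$ has a basis indexed by the subspaces $M\leq E\oplus E_m$ which project onto $E_m$. In other words $\Pi_m$ is the restriction, along $N\mapsto N\oplus E_m$, of the $\CA_t(0,E_m)$-module represented by the object $0$. Composition in that category gives a bilinear form $\langle M,M'\rangle=M\op\circ M'\in k$, for which $N\op$ is adjoint to $N$. Its value is $t^{\dim(M\cap M')-m}$ if $M\cap M'$ projects onto $E_m$, and 0 otherwise. So
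$$\langle M,M'\rangle=\sum_{U}\omega(U),\qquad\omega(U)=\prod_{j=m}^{\dim U-1}(t-p^j),$$
where $U$ runs through the subspaces of $M\cap M'$ which project onto $E_m$. Indeed this is a polynomial identity in $t$, and for $t=p^r$ with $r\geq m$ it counts the lifts to $M\cap M'$ of a surjection $E_r\to E_m$, according to their image. Thus the Gram matrix has determinant $\prod_U\omega(U)$, which is non-zero for $m>n$. Hence $\Pi_m$ is isomorphic to its dual, so it is injective.

Let $n\leq1$ and $i\geq1$. Then $\chi^{(i)}$ has size $n+i>n$, so $P_i$ is injective and indecomposable. By (1) it contains $D(\chi^{(i)})$, which then lies in every non-zero submodule of $P_i$. Also by (1), the space $\Hom(P_i,P_j)$ has dimension 2 if $i=j\geq1$, dimension 1 if $i=j=0$ or $|i-j|=1$, and dimension 0 otherwise. Choose non-zero maps $a_i:P_i\to P_{i+1}$ and $b_i:P_{i+1}\to P_i$. The first three relations of $\CZ$ hold by these dimensions. The images of $a_i$ and $b_{i+1}$ contain $D(\chi^{(i+1)})$, and $P_{i+1}$ is projective. So $a_ib_i$ and $b_{i+1}a_{i+1}$ are non-zero, and each spans the radical of $\End(P_{i+1})$. Rescaling $b_1,b_2,\ldots$ in turn gives the last relation. Comparing dimensions, the $P_i$ form a category isomorphic to $\CZ\cong\CZ\op$, which proves (3).
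\end{proof}

\begin{thm}\label{Tell}
Let $\ell>0$. Then $W\mapsto\mathbf b(W)$ induces a bijection from the classes of $\sim_{n,\ell}$ to the blocks of $\CT_t\Mod$.
\end{thm}
\begin{proof}
If $S$ is a composition factor of $\overline W$, then $D(S)$ lies in $\mathbf b(W)$, since $\Delta$ is exact. So every block is of the form $\mathbf b(W)$, and $\mathbf b$ is constant on each $\ell$-block of each $G_m$. By Lemma~\ref{necessary}, it remains to show that $W\sim_{n,\ell}W'$ implies $\mathbf b(W)=\mathbf b(W')$.

Choose a large $r\equiv n\pmod e$, and set $\chi=W[r]$ and $\chi'=W'[r]$. The sets $J_r(W)$ and $J_r(W')$ are congruent modulo $e$, and both contain all sufficiently negative integers. Removing one such integer $y$ from both gives representations $\chi^{(i)}$ and $\chi'^{(j)}$ of the same size $r-y$. They are in the same $\ell$-block of $G_{r-y}$, by \ref{GL}. By Theorem~\ref{Tzero}(1) for the parameter $p^r$, and Lemma~\ref{necessary}(2),
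$$\mathbf b(W)=\mathbf b(\chi^{(i)})=\mathbf b(\chi'^{(j)})=\mathbf b(W').\qedhere$$
\end{proof}

\section{Blocks and simple functors, when $p\in k^\times$}
\begin{thm}\label{blocks}
Let $k$ be an algebraically closed field of characteristic $\ell\neq p$. The blocks of $\CF_{p,k}$ are in bijection with the quadruples consisting of an atoric $p$-group $L$ and a tower $\bx$ over $L$, both up to isomorphism, a block of the algebra $\Lambda_\bx$, and a class of the relation $\sim_{1-a(\bx),\ell}$ of \ref{sim}.
\end{thm}
\begin{proof}
The indecomposable projective objects of $\Fun_k(\CT_t,\Lambda_\bx\Mod)$ are the tensor products of those of $\CT_t\Mod$ and $\Lambda_\bx\Mod$, and the morphism spaces between them are tensor products too. So its blocks are the pairs of blocks. Now apply Theorems \ref{bouc}, \ref{main}, \ref{Tzero} and \ref{Tell}.
\end{proof}

For the rest of this section, $k$ is algebraically closed of characteristic 0.

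\begin{nota}
Let $\xi:\Z_p^\times\to k^\times$ be a character of finite order, with conductor $p^c$. For $i\geq0$, define a $p$-group $P_{\xi,i}$ and an $\Out(P_{\xi,i})$-module $W_{\xi,i}$ as follows.
\begin{itemize}
\item If $c\leq1$, view $\xi$ as a representation of $G_1$, and set $W_{\xi,i}=\xi^{(i)}$. Then $P_{\xi,i}=E_{i+1}$, except that $P_{1,0}=\un$.
\item If $c\geq2$, view $\xi$ as a character of $\Aut(L)$, where $L=C_{p^c}$. Set $P_{\xi,i}=E_i\times L$ and $W_{\xi,i}=\mathrm{St}_i\otimes S_{L,\xi}(P_{\xi,i})$. Here $\Aut(P_{\xi,i})$ acts on $\mathrm{St}_i$ through $\Omega_1P_{\xi,i}/\Omega_1L\cong E_i$.
\end{itemize}
\end{nota}

\begin{thm}\label{zero}
\begin{enumerate}
\item The modules $W_{\xi,i}$ are simple. For each $\xi$, the functors $S_{\xi,i}=S_{P_{\xi,i},W_{\xi,i}}$, for $i\geq0$, are the simple objects of a block of $\CF_{p,k}$, equivalent to $\CZ\Mod$. Distinct characters give distinct blocks.
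\item All the other blocks are equivalent to $k\Mod$. In particular, every other simple $p$-biset functor is projective and injective.
\item $\CF_L$ is semisimple if and only if the atoric group $L$ is not cyclic.
\end{enumerate}
\end{thm}
\begin{proof}
The algebras $\Lambda_\bx$ are semisimple. So the factor indexed by $\bx$ is a product of copies of $\CT_{p^n}\Mod$, where $n=1-a(\bx)$, one for each simple $\Lambda_\bx$-module. By Theorem~\ref{Tzero}, it is semisimple if $n<0$. The remaining towers are listed in Lemma~\ref{small}.

For $L=\un$ we have $n=1$, and one non-semisimple block for each character $\xi$ of $G_1$, with simple objects $D(\xi^{(i)})$.

For $L=C_{p^c}$ with $c\geq2$, we have $n=0$. The simple modules of the algebras $\Lambda_\bx$ in Lemma~\ref{small}(2) are the characters $\xi$ of conductor $p^c$, each occurring once. Each gives one non-semisimple block, with simple objects $D(\mathrm{St}_i)$. By Proposition~\ref{first}, the corresponding simple functor has value $D(\mathrm{St}_i)(E)\otimes\rho(E)\otimes\xi$ at $E\times L$. For $i=0$, the module $D(\mathrm{St}_0)=\rho_0$ is constant, and this functor is $S_{L,\xi}$. For any $i$, its first non-zero value is therefore $W_{\xi,i}$, at $P_{\xi,i}$.
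\end{proof}

\begin{nota}
Recall that a group is \emph{$p$-elementary} if it is the direct product of a $p$-group and a cyclic group. For a $p$-group $P$, a $k\Out(P)$-module $W$ and a finite group $G$, set
$$\delta_{P,W}(G)=\sum_{(T,S)}\dim W^{N_G(T,S)}.$$
The sum runs through the $G$-conjugacy classes of pairs $S\trianglelefteq T\leq G$ with $T$ $p$-elementary and $T/S\cong P$. The group $N_G(T,S)=N_G(T)\cap N_G(S)$ acts on $W$ through any such isomorphism.
\end{nota}

\begin{thm}\label{dimension}
Let $P$ be a $p$-group, $W$ be a simple $k\Out(P)$-module, and $G$ be any finite group. If $(P,W)$ is not isomorphic to any $(P_{\xi,i},W_{\xi,i})$, then
$$\dim S_{P,W}(G)=\delta_{P,W}(G).$$
In the remaining cases,
$$\dim S_{\xi,i}(G)=\sum_{j\geq i}(-1)^{j-i}\,\delta_{P_{\xi,j},W_{\xi,j}}(G).$$
\end{thm}
\begin{proof}
Let $\overline{kB}(-,P)$ be the quotient of the $p$-biset functor $kB(-,P)$ by the morphisms which factor through groups of order $<|P|$. Set $\Delta_{P,W}=\overline{kB}(-,P)\otimes_{\Out(P)}W$. If $F$ vanishes on the groups of order $<|P|$, then $\Hom(\Delta_{P,W},F)=\Hom_{\Out(P)}(W,F(P))$, which is exact in $F$. So $\Delta_{P,W}$ is the largest quotient of the projective cover of $S_{P,W}$ which vanishes on these groups. In the first case, $\Delta_{P,W}=S_{P,W}$ by Theorem~\ref{zero}. In the second, Theorem~\ref{Tzero}(1) gives an exact sequence of $p$-biset functors
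\begin{equation}\label{ses}
0\to S_{\xi,i+1}\to\Delta_{P_{\xi,i},W_{\xi,i}}\to S_{\xi,i}\to0.
\end{equation}

For $F\in\CF_{p,k}$, let $F^*(Q)$ be the quotient of $F(Q)$ by the images of inductions from proper subgroups. It is isomorphic to the image of the idempotent $\widetilde{e_Q^Q}$ of \cite{Bo16}, Section 2, so it is exact in $F$. Set
$$\delta(F)=\sum_T\dim F^*(O_p(T))^{N_G(T)},$$
where $T$ runs through the $p$-elementary subgroups of $G$, up to conjugation. Bouc proved that $\dim S_{P,W}(G)=\delta(S_{P,W})$ for all $W$ (\cite{Bo21}, (3.3) and Corollary 3.6). On the other hand $\Delta_{P,W}^*(Q)\cong k\Epi(Q,P)\otimes_{\Aut(P)}W$, and $\Epi(O_p(T),P)=\Epi(T,P)$. Sorting surjections by their kernels gives $\delta(\Delta_{P,W})=\delta_{P,W}(G)$. Both formulas follow, since $\delta$ is additive and $\delta(S_{\xi,j})=0$ for large $j$.
\end{proof}

\begin{exa}
For $\xi=1$ and $i=0$, the sequence (\ref{ses}) is $0\to S_{C_p\times C_p,k}\to kB\to S_{\un,k}\to0$, the sequence of Bouc and Th\'evenaz \cite{BT}. The module $W_{\xi,i}$ is trivial only for $\xi=1$ and $i\leq1$. This accounts for the two exceptional groups $\un$ and $C_p\times C_p$ in the main theorem of \cite{Bo21}.
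\end{exa}

\section{Two indecomposable categories}
\npar\label{bar}
Let $z$ be a central idempotent of $k\CC_p$ or $k\CC$, where $k$ is a field. Let $I_G$ be the ideal of $kB(G,G)$ spanned by the morphisms which factor through smaller groups. Let $\bar z_G$ be the image of $z_G$ in $kB(G,G)/I_G=k\Out(G)$; it is a central idempotent. We shall use two remarks.
\begin{itemize}
\item If $\bar z_G=0$ for all $G$, then $z=0$. Indeed, by induction on $|G|$ we have $z_GI_G=0$, and $z_G\in I_G$, so $z_G=z_G^2=0$.
\item If $F$ is a functor, and $u\in F(G)$ is killed by all proper restrictions and deflations, then $I_Gu=0$, so $z_Gu=\bar z_Gu$.
\end{itemize}

\begin{lem}\label{maximal}
Let $k$ have characteristic $p$. Let $X$ be a maximal subgroup of a $p$-group $Q$, with $\Omega_1Z(Q)\leq X$. Let $c\in\Out(X)$ be induced by a generator of $Q/X$. Let $\mathcal I$ be the set of $Q$-conjugacy classes of injective homomorphisms $X\to Q$, and $\iota\in\mathcal I$ be the class of the inclusion.
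\begin{enumerate}
\item If $\bar z_X=0$, then $\bar z_Q=0$.
\item If $c$ centralizes the support of $\bar z_X$, then $\bar z_Q\iota=\iota\bar z_X$ in $k\mathcal I$. If moreover $\bar z_X\neq0$, then $\bar z_Q\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
View $\mathcal I$ as part of the basis of $kB(Q,X)$, and project the equality $z_Q\Ind_X^Q=\Ind_X^Qz_X$ on $k\mathcal I$. The right side gives $\iota\bar z_X$. By (\ref{mackey}), a term $[M]$ of $z_Q$ contributes only if $k_1(M)=\un$, $p_2(M)\geq X$ and $k_2(M)\cap X=\un$. If $k_2(M)$ were non-trivial, it would be normal of order $p$ in $Q$, hence contained in $X$. So $M$ is the graph of an injective homomorphism $\varphi$, defined on $Q$ or on $X$.

In the first case the contribution is $\varphi\iota$, which is fixed by the right action of $c$. In the second it is $\sum_{j=0}^{p-1}\varphi c^j$, which is zero if $c$ fixes the class of $\varphi$, and involves no fixed class otherwise. Hence \emph{$\bar z_Q\iota$ is the part of $\iota\bar z_X$ supported on the classes fixed by $c$}. This gives the equality in (2).

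If $\eps\neq0$ is a central idempotent of a group algebra $k\Gamma$, and $H\leq\Gamma$ is a $p$-group, then $\eps$ has non-zero image in $k[\Gamma/H]$, because $\eps k\Gamma$ has non-zero $H$-coinvariants. So both implications follow if the stabilizers of $\iota$ in $\Out(X)$ and in $\Out(Q)$ are $p$-groups. The first is $\langle c\rangle$. For the second, suppose that $\sigma\neq1$ is an automorphism of $Q$, of order prime to $p$ and trivial on $X$. It acts non-trivially on $Q/X$, and each $g^{-1}\sigma(g)$ centralizes $X$. So $Q=XC_Q(X)$. The group $C_Q(X)$ is abelian, as $Z(X)$ has index $p$ in it, so it is central in $Q$. By coprime action, $[C_Q(X),\sigma]$ is a non-trivial central subgroup which meets $X$ trivially. This contradicts $\Omega_1Z(Q)\leq X$.
\end{proof}

A non-zero commutative ring is \emph{connected} if its only idempotents are 0 and 1.

\begin{thm}\label{charp}
Let $R$ be connected. Then $\CF_{p,R}$ is indecomposable if and only if $p\notin R^\times$.
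\end{thm}
\begin{proof}
If $p\in R^\times$, use Theorem~\ref{bouc}. Otherwise let $z$ be a central idempotent of $R\CC_p$. Replacing it by $1-z$, we may assume that $z_\un=0$. Each $z_PRB(P,P)$ is a finitely generated projective $R$-module of constant rank. So it suffices to prove that $z=0$ over one residue field $k$, which we choose of characteristic $p$.

If $E$ is a maximal elementary abelian subgroup of $Q$, then Lemma~\ref{maximal} applies to each step of a maximal chain from $E$ to $Q$. Hence
\begin{equation}\label{down}
\bar z_E=0\ \Longrightarrow\ \bar z_Q=0.
\end{equation}
By \ref{bar}, it is thus enough to show that $\bar z_{E_n}=0$ for $n\geq1$, where $E_n=(C_p)^n$. We prove four statements, valid for any central idempotent $z$. Let $X=(\Z/p^3\Z)^n$, with basis $x_1,\ldots,x_n$, and let $c=\mathrm{diag}(1+p^2,1,\ldots,1)$, an automorphism of order $p$.

(a) \emph{$\bar z_{E_n}=0$ if and only if $\bar z_X=0$, and $\bar z_X$ is supported on scalars of order dividing $p-1$.} The first part is Lemma~\ref{maximal}, applied to a chain of abelian groups. For the second, recall that in characteristic $p$, a central idempotent of $k\Gamma$ is supported on the $p'$-elements of $C_\Gamma(O_p(\Gamma))$. An element of $GL_n(\Z/p^3\Z)$ which centralizes all the matrices $1+p^2A$ is scalar modulo $p$. If it is a $p'$-element, it is a scalar of order dividing $p-1$.

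(b) \emph{If $n\geq2$, then $\bar z_X\in\{0,1\}$.} Let $Q=\langle X,g\rangle$, where $g$ acts as $c$ and $g^p=x_2$. Then $Z(Q)\leq X$, so $\bar z_Q\iota=\iota\bar z_X$. The classes $\iota a$, for the scalars $a$ in (a), are distinct. So each $a$ in the support of $\bar z_X$ extends to an automorphism of $Q$. This automorphism sends $g$ to an element acting as $c$, that is to $yg$ for some $y\in X$. Taking $p$-th powers gives $ax_2=x_2+\sum_{j=0}^{p-1}c^jy\in x_2+pX$. Hence $a=1$.

(c) \emph{If $n\geq1$ and $\bar z_{E_n}\neq0$, then $\bar z_{E_{n+1}}\neq0$.} Let $Q=X\rtimes\langle c\rangle$. Then $\bar z_Q\neq0$, by (a) and Lemma~\ref{maximal}(2). Now apply (\ref{down}) to the maximal elementary abelian subgroup $\Omega_1X\times\langle c\rangle$.

(d) \emph{If $z_\un=1$, then $\bar z_{E_2}\neq0$.} Here $z$ acts as the identity on the Burnside functor $kB(-,\un)$. For $E=E_2$, the non-zero element $[E/\un]-\sum_{|C|=p}[E/C]+p[E/E]$ is killed by all proper restrictions and deflations. So \ref{bar} applies.

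Return to the case $z_\un=0$. By (d), (c) and (a), applied to $1-z$, we have $\bar z_X\neq1$ for $n\geq2$. By (b) and (a), it follows that $\bar z_{E_n}=0$ for $n\geq2$. Then $\bar z_{E_1}=0$, by (c).
\end{proof}

The groups in the last proof are variants of the $B$-groups $E\rtimes H$ of Bouc and Baumann (see \cite{Bo21}, Section 2).

\begin{thm}\label{all}
Let $R$ be connected. The category of biset functors over $R$ on all finite groups is indecomposable. So is the category of biset functors on finite solvable groups.
\end{thm}
\begin{proof}
Let $z$ be a central idempotent with $z_\un=0$. As above, we may assume that $R$ is an algebraically closed field $k$. If $k$ has positive characteristic, then for each finite set $S$ of groups, $z$ lifts uniquely to a central idempotent of $\bigoplus_{G,H\in S}B(G,H)$ over the Witt vectors of $k$. These lifts are compatible, by uniqueness. So we may assume that $k$ is a field of characteristic 0.

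Let $H\neq\un$ be a finite group. For each non-trivial irreducible character of $H$, choose a prime $q\equiv1\pmod{|H|}$, all these primes being distinct. Let $M_q$ be a reduction of this character to a simple $\F_qH$-module. Set $M=\prod_qM_q$ and $G=M\rtimes H$; this group is solvable if $H$ is. As $H$ acts faithfully, $C_G(M)=M$, so the $M_q$ are the minimal normal subgroups of $G$. They are Sylow subgroups, hence characteristic, and we get a homomorphism $r:\Out(G)\to\Out(H)$.

Consider the idempotent
$$\tilde e=\frac1{|G|}\sum_{X\leq G}|X|\,\mu(X,G)\,[\{(x,x)\mid x\in X\}]\in kB(G,G),$$
where $\mu$ is the M\"obius function of the subgroup lattice. By \cite{Bo16}, Lemma 2.13, it is killed by proper restrictions. By the same lemma, $\Def^G_{G/N}\tilde e\Inf_{G/N}^G=0$ if the number $m_{G,N}=\frac1{|G|}\sum_{XN=G}|X|\mu(X,G)$ is zero. The proper supplements of $M_q$ are its complements. They are maximal, conjugate and not normal, so there are $|M_q|$ of them, and $m_{G,M_q}=0$. Hence both $\tilde e\Inf_H^G$ and $\tilde e\Inf_\un^G$ are killed by all proper restrictions and deflations. By \ref{bar},
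$$\bar z_G\,\tilde e\Inf_H^G=\tilde e\Inf_H^G\,z_H,\qquad\bar z_G\,\tilde e\Inf_\un^G=\tilde e\Inf_\un^G\,z_\un=0.$$
Compare the coefficients of the bisets $[\{(g,f(g))\mid g\in G\}]$, where $f$ is a surjection from $G$ to $H$, or to $\un$. We find that $r(\bar z_G)=\bar z_H$, and that the sum of the coefficients of $\bar z_G$ is zero.

An element of the image of $r$ fixes the isomorphism class of each $M_q$. So it fixes each irreducible character of $H$, hence each conjugacy class. Thus the support of $\bar z_H$ consists of class-preserving automorphisms. Since $H$ was arbitrary, the same holds for $\bar z_G$.

Let $\sigma$ be a class-preserving automorphism of $G$. As $q>|H|$, we can choose $v_q\in M_q$ outside all the subspaces $\Ker(\sigma-h)$, for $h\in H$, which are proper. Set $v=(v_q)\in M$. Then $\sigma(v)=hv$ for some $h\in H$, so $\sigma$ and $h$ agree on every $M_q$. Since $C_G(M)=M$, this gives $r(\sigma)=1$. Therefore $\bar z_H=r(\bar z_G)$ is the sum of the coefficients of $\bar z_G$, which is zero. By \ref{bar}, $z=0$.
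\end{proof}

\end{document}
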